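# The capacity of deletion and nanopore channels with many reads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nanopore sequencer can read the same DNA sequence many times, but each read skips symbols and the reads arrive unaligned. We study the capacity $C(T,\theta)$ of $T$ independent reads when each symbol is registered with probability $\theta$. For the $q$-ary deletion channel we prove that $C(T,\theta)=\min\{1,\theta e^{\sqrt{\ln q\,\ln T}}\}$ up to a factor $e^{o(\sqrt{\ln T})}$, uniformly in $\theta$. We also prove a sharp threshold: as $\theta\to0$, the capacity jumps from $0$ to $\ln q$ when $\ln T$ crosses $\ln^2(1/\theta)/\ln q$. The results extend to nanopore channels with inter-symbol interference and noise. There the alphabet size is replaced by a rank of the pore's response, and the noise level does not affect the leading term.

## I. Introduction

A nanopore sequencer pulls a DNA strand through a pore and records a current that depends on the $K$ bases inside it. Mao, Diggavi and Kannan [1] modeled the device as a cascade of inter-symbol interference, deletions and a noisy response, and bounded the capacity of one read. The usual remedy for a poor read is to read again. They left the capacity of several reads open, noting that it is poorly understood even for the plain deletion channel. Shomorony and Heckel [2] raise the same question for DNA storage.

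The question is sharpest when the strand moves so fast that most symbols are skipped. Let $\theta$ be the probability that a symbol is registered. One read carries $\Theta(\theta)$ nats per base. If reads were aligned, about $1/\theta$ of them would restore a constant rate. We determine how much is lost because they are not aligned.

Our first contribution is the growth law of the capacity. For the $q$-ary deletion channel, $T$ reads multiply the rate by
$$\exp\big((1+o(1))\sqrt{\ln q\,\ln T}\big)$$
until it saturates. This gain exceeds every power of $\ln T$ and is below every power of $T$.

Our second contribution is the number of reads at which saturation occurs. Every fixed rate in $(0,\ln q)$ requires, and is achieved with,
$$T=\exp\big((1+o(1))\ln^2(1/\theta)/\ln q\big).$$
Below this depth no base-caller beats a blind guess in edit distance.

Third, we treat the nanopore channel of [1], with $q$ replaced by ranks of its response matrix.

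Channels with synchronization errors were formalized by Dobrushin [3]. For one binary read the capacity is now known to a hundredth of a bit [4]. At small $\theta$ it lies between $\theta/9$ [5] and $\theta/4$ bits [6]. Haeupler and Mitzenmacher [7] studied fixed $T$ with rare deletions. Coded trace reconstruction was formulated in [8]. The closest work is by Brakensiek, Li and Spang [9], who show for fixed $\theta$ that a number of reads independent of the block length brings the rate near its maximum. Rameshwar and Weinberger [10] study many views of a fixed block. Burudgunte, Valiant and Wang [11] recover every word of length $n$ from $\exp(\theta^{-7/3}\operatorname{polylog}n)$ reads, and [12] gives quasipolynomial algorithms and a superpolynomial lower bound. To our knowledge, no earlier result determines the growth of the capacity in $T$, or the dependence of the required depth on $\theta$.

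We borrow several tools. The signature is a discrete form of Chen's iterated integrals [13], [14]. Its coefficients are subsequence counts, to which counting and pigeonhole arguments were applied in [15], [16]. Our tags vary the Thue–Morse recursion of [17]. Lemma 2 rests on an inequality of Han's type [18]. Buffers between inner blocks appear in [8], [9], and revealing block boundaries in [3], [19]. Bounding information by a covering number follows Yang and Barron [20].

Section II gives the model and Section III the results. Section IV proves the achievable rates and Section V the upper bounds. Section VI discusses what remains open. Technical lemmas are proved in the appendices.

## II. Model, Notation and Problem Formulation

### A. The nanopore channel with multiple reads

The input symbols $X_i$ lie in a finite alphabet $\mathcal X$. Starting from a known state $s_0\in\mathcal X^{K-1}$, they form the $K$-mers $Y_i=X_{i-K+1}^i$. In one read, each $K$-mer is kept independently with probability $\theta$. A kept $K$-mer $y$ emits a symbol of a finite alphabet $\mathcal V$, with law $w_y\in\mathbb R^{\mathcal V}$. We call these data, apart from $\theta$, the *pore*. The $q$-ary deletion channel has $K=1$, $|\mathcal X|=q$, and $w_y$ the point mass at $y$.

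The receiver sees $T$ reads, independent given the input. The capacity $C(T,\theta)$ is the supremum of the rates, in nats per base, of codes whose lengths tend to infinity and whose error probabilities vanish. It is nondecreasing in $T$ and $\theta$, since the receiver may discard reads or symbols.

A *walk* is the $K$-mer sequence produced by a word from some state. It is *closed* if it ends in its starting state. A word is closed if its walk from $s_0$ is closed. Define
$$r=\dim\operatorname{span}\{w_y\},\qquad U=\operatorname{span}\Big\{\sum_{y\in c}w_y: c\text{ a closed walk}\Big\},\qquad \rho=\dim U\le r.$$
We assume $\rho\ge2$ throughout.

Closed words already span $U$. To see this, join $s_0$ to a closed walk and back, then subtract the same excursion without that walk. After repeating words to equalize lengths, we fix closed words $c_1,\dots,c_\rho$ of a common length $\lambda$ whose sums $e_1,\dots,e_\rho$ form a basis of $U$.

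### B. Signatures and notation

We use formal series in the noncommuting variables $v\in\mathcal V$. The *level* of a monomial is its length, and $F_j$ is the level-$j$ part of $F$. The norm $\|F\|$ is the sum of the absolute coefficients. It is submultiplicative. The *signature* of a walk $x=(y_1,\dots,y_n)$ with weight $t$ is
$$S^t(x)=\prod_{i=1}^n(1+tw_{y_i}).$$
It satisfies $S^t_j=t^jS^1_j$ and $\|S_j^t\|\le (tn)^j/j!$, and it is multiplicative under concatenation of walks. It has two interpretations:

1. The coefficient of $\omega$ in $S^\theta(x)$ is the expected number of occurrences of $\omega$ as a subsequence of a read.
2. For $t=\theta/(1-\theta)$, the law of a read is $S^t(x)/\|S^t(x)\|$.

We write $d(F,F')^2=\sum_\omega(\sqrt{F(\omega)}-\sqrt{F'(\omega)})^2$. For probability laws, $d^2$ is subadditive over independent components and does not increase under processing.

For $\eta\le1$, a ball of radius $2$ in a $D$-dimensional normed space splits into at most $(9/\eta)^D$ sets of diameter at most $\eta$. We call this the *volume bound*. Implied constants depend only on the pore unless stated otherwise.

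## III. Main Results

Put $g(T)=(\ln T)^{1/3}\ln\ln T$.

**Theorem 1.** *For every pore there are $c,c'>0$ such that, for all large $T$ and all $\theta\in(0,1]$,*
$$\min\Big\{c',\ \theta e^{\sqrt{\ln\rho\,\ln T}-c\,g(T)}\Big\}\ \le\ C(T,\theta)\ \le\ \theta e^{\sqrt{\ln r\,\ln T}+c\,g(T)}.$$
*If $\theta\le e^{-(\ln T)^{2/3}}$, the upper bound holds with $\rho$ in place of $r$. Both upper bounds also apply to $\limsup_n\frac1n\max I(X^n;\text{reads})$.*

So the bounds match for every pore when $\theta$ is small, and for every $\theta$ when $r=\rho$.

**Theorem 2.** *Suppose that $r=\rho$ and that the laws $w_y$ are distinct. For every $\gamma>0$ there is $c_\gamma$ such that, for all sufficiently large $T$,*
$$\theta\ge e^{-\sqrt{\ln\rho\,\ln T}+c_\gamma g(T)}\quad\Longrightarrow\quad C(T,\theta)\ge\ln|\mathcal X|-\gamma.$$

Solving the two theorems for $T$ gives the threshold.

**Corollary 1.** *Under the hypotheses of Theorem 2, fix $0<R<\ln|\mathcal X|$. Let $T_R$ be the least $T$ with $C(T,\theta)\ge R$, and let $\Lambda=\ln(1/\theta)$. As $\theta\to0$,*
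$$\ln T_R=\frac{\Lambda^2}{\ln\rho}+O_R\big(\Lambda^{5/3}\ln\Lambda\big).$$

The hypotheses hold for the $q$-ary deletion channel, with $\rho=q$. They still hold if it is followed by any invertible substitution matrix.

For general $K$, the edge counts of closed walks span a space of dimension $|\mathcal X|^K-|\mathcal X|^{K-1}+1$. If $|\mathcal V|$ is at most this number, a generic pore has $r=\rho=|\mathcal V|$, and Corollary 1 applies. When $r>\rho$, Theorem 1 still confines the threshold for small fixed rates, as in the last row below.

| Channel | $r$ | $\rho$ | Coefficient of $\Lambda^2$ in $\ln T_R$ |
|---|---|---|---|
| Binary deletion | 2 | 2 | $1.443$ |
| Quaternary deletion | 4 | 4 | $0.721$ |
| DNA, $K=4$, generic with 64 output levels | 64 | 64 | $0.240$ |
| DNA, $K=4$, linearly independent responses | 256 | 193 | between $0.180$ and $0.191$ |

The converse also limits *de novo* sequencing. Write $\operatorname{ed}$ for edit distance.

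**Corollary 2.** *Let $X^n$ be uniform. Let $\theta\to0$ with $\ln T\le(1-\epsilon)\Lambda^2/\ln r$ for a fixed $\epsilon>0$. Then every estimate $\hat X$ based on the reads satisfies*
$$\liminf_{n\to\infty}\tfrac1n\Big(\mathbb E\operatorname{ed}(X^n,\hat X)-\min_x\mathbb E\operatorname{ed}(X^n,x)\Big)\ge-o(1).$$

*Proof.* Changing one input symbol changes $\operatorname{ed}(\cdot,x)$ by at most $1$. By the bounded differences bound and the variational formula for divergence, the advantage over the best fixed $x$ is at most $\sqrt{nI(X^n;\hat X)/2}$. Apply Theorem 1. ∎

## IV. Achievable Rates

Here a *code* is a set $\mathcal C$ of closed words of one length $n$, and its rate is $\ln|\mathcal C|/n$. It is *$(\ell,\delta)$-separated* if any two distinct words satisfy $\|S_j^{1/n}(x)-S_j^{1/n}(x')\|\ge\delta$ for some $j\le\ell$.

**Theorem 3.** *Under the hypotheses of Theorem 2, for every $\gamma>0$ there is a sequence of codes of rate at least $\ln|\mathcal X|-\gamma$ with the following properties. Write the length as $n=\rho^k$. Then $k\to\infty$, consecutive values of $k$ differ by $O(k^{2/3})$, and each code is $(\ell,\delta)$-separated with*
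$$\ell=O(k),\qquad \ln(1/\delta)\le\tfrac12k^2\ln\rho+O(k^{5/3}\ln k).$$
*The implied constants may depend on $\gamma$.*

We build longer codes by concatenating $m$ words of a shorter one. The signature of a concatenation mixes its parts, so we put *tags* between them. Switching a tag on records the signature of the preceding parts in new coordinates. Those coordinates, however, already contain interference that depends on the message.

We therefore install many families of tags and switch on only one. The message has limited entropy. Hence for some family, the interference in its coordinates is almost determined by the coordinates it leaves untouched.

### A. Codes with separated signatures

For a large length $n$, put
$$k=\log_\rho n,\qquad b=\lceil k^{2/3}\rceil,\qquad G=\lceil k^2\rceil,\qquad m=\lfloor\rho^b/(2bG)\rfloor .$$
The next two lemmas are proved in Appendix A.

**Lemma 1 (tags).** *There are closed words $u^\pm_{s,i}$, for $1\le s\le G$ and $1\le i\le m$, of a common length $n_1\le n/(k^2G)$, with the following properties. Put $n'=m(n+Gn_1)$ and $D_{s,i}=S^{1/n'}(u^+_{s,i})-S^{1/n'}(u^-_{s,i})$. For a number $\beta\in[e^{-O(b^2)},1]$:*

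1. *$D_{s,i}$ vanishes below level $b$, and $\|D_{s,i}\|\le\beta e^{O(b)}$.*
2. *Its level-$b$ part is $\beta\mu_{s,i}$, and there are linear functionals $\psi_{s,i}$ of norm $e^{O(b)}$ with $\psi_{s,i}(\mu_{s',i'})=\mathbf 1\{(s,i)=(s',i')\}$.*

**Lemma 2 (selection).** *Let finitely many functions on a finite set $\mathcal Z$ be grouped into $N$ ordered stages. Each function carries at most two labels from $\{1,\dots,G\}$. Let $\mathcal Z_1$ contain at least three quarters of $\mathcal Z$. Then there are a label $s$ and a set $\mathcal Z'\subseteq\mathcal Z_1$ with*
$$\ln|\mathcal Z'|\ge(1-8/G)\ln|\mathcal Z|-N-2$$
*such that the following holds at every stage. If two points of $\mathcal Z'$ agree on all earlier stages, and on the functions of this stage not labeled $s$, then they agree on the whole stage.*

**Lemma 3 (one step).** *Suppose $r=\rho$. Let $\mathcal C$ be an $(\ell,\delta)$-separated code of large length $n$, with $k\le\ell\le n$ and $\delta\le1$. Put*
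$$E=\ln(1/\delta)+\ell^2,\qquad j_0=\max\{b,\lfloor\log_\rho(n/(k^2E))\rfloor\}.$$
*Then there is a code of length $n'$, with rate smaller by at most $O(k^{-2})$, that is $(\ell+b,\delta')$-separated with $\delta'\le1$ and*
$$\ln\frac1{\delta'}\le\ln\frac1\delta+\ell\ln\frac{n'}n+O\big(b^2+\ell(\ell-j_0+1)\big).\tag{1}$$

*Proof.* All signatures in this proof have weight $1/n'$. With this weight, the words of $\mathcal C$ are separated by $\delta_1=\delta(n/n')^\ell$. Let $\Omega=e^{c_1\ell}$. The constant $c_1$ is chosen last, and the factors $e^{O(\ell)}$ below do not depend on it. Set
$$\epsilon'_j=\delta_1\Omega^{-2(\ell-j)-1},\qquad \epsilon_j=\epsilon_j'/\Omega,\qquad \delta'=\beta\epsilon'_{j_0-1}.$$
Then $\epsilon'_{j-1}=\epsilon_j/\Omega$, and (1) holds.

*Step 1: freeze the low levels.* We choose $\mathcal C_0\subseteq\mathcal C$ whose signatures agree within $\epsilon'_{j_0-1}$ at every level below $j_0$.

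- If $j_0=b$, fix the counts of all $K$-mer subsequences shorter than $b$. This reduces $\ln|\mathcal C|$ by at most $e^{O(b)}$.
- Otherwise, apply the volume bound in the spaces $U^{\otimes j}$, $j<j_0$. This reduces it by $O(\rho^{j_0}E)$.

In both cases $\ln|\mathcal C_0|\ge\ln|\mathcal C|-O(n/k^2)$.

*Step 2: the effect of a family of tags.* For $z=(z_1,\dots,z_m)\in\mathcal Z=\mathcal C_0^m$, let $x_0(z)$ be the concatenation over $i=1,\dots,m$ of
$$z_i\,u^-_{1,i}\cdots u^-_{G,i}.$$
Let $x_s(z)$ be obtained by replacing every $u^-_{s,i}$ by $u^+_{s,i}$. Write $A(z)=S(x_0(z))$. Telescoping gives
$$S(x_s(z))=A(z)+\sum_{i=1}^mP_iD_{s,i}Q_i .$$
Here $P_i$ is the signature of the part of $x_s(z)$ before tag $(s,i)$, and $Q_i$ is that of the part of $x_0(z)$ after it.

Let $\Delta$ denote the difference between two points $z,z'$, and put $v_{i,j}=\Delta S_j(z_i)$. Fix $j\le\ell$, and suppose $\|v_{i,j'}\|\le\eta$ for all $i$ and all $j'<j$. The signature of any subword has constant term $1$ and norm at most $e$. Telescoping $\Delta P_i$ over the words $z_{i'}$ therefore shows that:

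- each level of $\Delta P_i$ below $j$ has norm at most $e^2mj\eta$;
- its level $j$ is within $e^2mj\eta$ of $v_{\le i}=\sum_{i'\le i}v_{i',j}$.

The same holds for $\Delta Q_i$, with $v_{>i}=\sum_{i'>i}v_{i',j}$. Since $\Delta(PDQ)=(\Delta P)DQ+P'D\,\Delta Q$, Lemma 1 gives
$$\big\|\Delta S_{j+b}(x_s)-\Delta A_{j+b}-\beta M\big\|\le\beta\eta\,e^{O(\ell)},\qquad M=\sum_i\big(v_{\le i}\,\mu_{s,i}+\mu_{s,i}\,v_{>i}\big).\tag{2}$$

*Step 3: separate the families.* On level $b$, define $\Pi_s=\sum_i\mu_{s,i}\psi_{s,i}$ for $s\ge1$, and $\Pi_0=I-\sum_{s\ge1}\Pi_s$. These are complementary projections of norm $e^{O(b)}$. On higher levels, let $\Pi_s^L$ act on the first $b$ letters and $\Pi_s^R$ on the last $b$ letters. For $j\ge b$,
$$\Pi^L_{s'}\Pi^R_{s''}M=0\quad\text{if }s\notin\{s',s''\},\qquad (\mathrm{id}\otimes\psi_{s,i})\Pi_{s'}^LM=\Pi^L_{s'}v_{\le i}\quad\text{if }s'\ne s.\tag{3}$$
For $j_0\le j\le\ell$ and $0\le s',s''\le G$, define the *blocks*
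$$\mathsf A_j[s',s'']=\beta^{-1}\Pi^L_{s'}\Pi^R_{s''}A_{j+b}(z),\qquad \mathsf V_j[s']=\big(\Pi^L_{s'}S_j(z_i)\big)_{i\le m}.$$
They do not depend on which family is switched on. Together they have $\Gamma=e^{O(\ell)}$ real coordinates.

Round each coordinate to a randomly shifted grid, of mesh $\epsilon_j$ for $\mathsf A_j$ and $\epsilon'_j$ for $\mathsf V_j$. Call $z$ *safe* if every coordinate is more than $1/(8\Gamma)$ of a mesh from a cell boundary. This has probability at least $3/4$, so we may fix shifts for which three quarters of $\mathcal Z$ is safe. For safe points:

- (a) blocks within $1/(8\Gamma)$ of a mesh of each other have the same rounding;
- (b) blocks with the same rounding are within $\Gamma$ meshes of each other.

Apply Lemma 2 to the safe points and the rounded blocks. The stages are $\mathsf A_{j_0},\mathsf V_{j_0},\mathsf A_{j_0+1},\dots,\mathsf V_\ell$, and the labels of a block are its nonzero indices. We obtain $s$ and $\mathcal Z'$. The new code is $\{x_s(z):z\in\mathcal Z'\}$. Its rate is as claimed, because $G\ge k^2$, $m\ge k^2$, $N\le2\ell\le 2n$ and $n'\le mn(1+k^{-2})$.

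*Step 4: separation.* Let $z,z'\in\mathcal Z'$ satisfy $\|\Delta S_j(x_s)\|<\delta'$ for all $j\le\ell+b$. We show by induction on $j\ge j_0$ that all their rounded blocks agree.

Assume this below $j$. By Step 1 and (b), equation (2) applies with $\eta=e^{O(\ell)}\epsilon'_{j-1}$. Hence
$$\|\beta^{-1}\Delta A_{j+b}+M\|\le e^{O(\ell)}\epsilon_j/\Omega .\tag{4}$$
Take $c_1$ large. By (4), the first identity in (3), and (a), the blocks $\mathsf A_j[s',s'']$ not labeled $s$ have equal roundings. By Lemma 2, so do the others. Now (b) and (4) give
$$\|M\|\le e^{O(\ell)}\epsilon_j=e^{O(\ell)}\epsilon'_j/\Omega .$$
Since $v_{i,j}=v_{\le i}-v_{\le i-1}$, the second identity in (3) and (a) show that $\mathsf V_j[s']$ has equal roundings for $s'\ne s$. By Lemma 2, so does $\mathsf V_j[s]$. This completes the induction.

By Step 1 and (b), $\|v_{i,j}\|\le e^{O(\ell)}\delta_1/\Omega<\delta_1$ for all $i$ and all $j\le\ell$. Hence $z=z'$. ∎

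*Proof of Theorem 3.* Start with all $|\mathcal X|^{n_0-K+1}$ closed words of a large length $n_0$. At level $n_0$ their signatures are a fixed multiple of $w_{y_1}\cdots w_{y_{n_0}}$, and these product laws are distinct. So this code is $(n_0,\delta_0)$-separated for some $\delta_0\in(0,1]$.

Iterate Lemma 3. Each step increases $k$ by an amount in $[b-O(\ln k),\,b]$, so $k\le\ell\le n$ is preserved. The total loss of rate is $O(1/\ln n_0)$. Choose $n_0$ so that all rates exceed $\ln|\mathcal X|-\gamma$. From now on, constants may depend on $n_0$.

Reaching a given $k$ takes $O(k^{1/3})$ steps. Therefore $\ell=k+O(k^{1/3}\ln k)$. By (1), each step adds $O(k^2)$ to $\ln(1/\delta)$, so $E=O(k^3)$ and $j_0\ge k-O(\ln k)$. Substituting this back into (1), a step from $k$ to $k'$ adds at most
$$\ell(k'-k)\ln\rho+O(k^{4/3}\ln k)\le\tfrac12(k'^2-k^2)\ln\rho+O(k^{4/3}\ln k).$$
Summing over the steps proves the theorem. ∎

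### B. From separation to transmission

The next lemma holds for every pore and is proved in Appendix A.

**Lemma 4.** *Let $k\to\infty$. Let $\mathcal D$ be a code of length $n$, with $k^6\le\theta n=O(k^6)$ and $2\le|\mathcal D|\le\exp(e^{O(k)})$. Suppose the signatures $S^\theta$ of any two of its words differ by at least $\delta$ at some level $O(k)$, where $0\le\ln(1/\delta)=O(k^2)$. Then, for a sufficiently large constant $c$ and $T=\lceil\delta^{-2}e^{ck\ln k}\rceil$,*
$$C(T,\theta)\ge(1-o(1))\ln|\mathcal D|/n.$$

*Proof of Theorem 2.* Apply Theorem 3 with $\gamma/2$. Take $\theta=k^6/n$. Raising the weight from $1/n$ to $\theta$ only increases the separation. Lemma 4 then gives rate $\ln|\mathcal X|-\gamma$ with
$$\exp\big(k^2\ln\rho+O(k^{5/3}\ln k)\big)\tag{5}$$
reads. Given $T$, choose the last code for which this number is at most $T$. Consecutive values of $k$ differ by $O(k^{2/3})$, so
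$$n/k^6\ge e^{\sqrt{\ln\rho\,\ln T}-O(g(T))}.\tag{6}$$
Monotonicity in $T$ and $\theta$ finishes the proof. ∎

*Proof of the lower bound in Theorem 1.* Apply Theorem 3 to the $\rho$-ary deletion channel, with $\gamma=\frac12\ln\rho$. Call its variables $\xi_1,\dots,\xi_\rho$. Suppose $\theta\le k^6/n$. Replace each letter $a$ of each codeword by $c_a^N$, where $N=\lceil k^6/(\theta n)\rceil$. Then $\alpha=\theta Nn$ lies in $[k^6,2k^6]$.

The homomorphism
$$\Phi(\xi_a)=n\big(S^\theta(c_a^N)-1\big)$$
sends the old signature $S^{1/n}$ to the new signature $S^\theta$. The series $\Phi(\xi_a)$ is $\alpha e_a$ plus higher levels of total norm $O(\alpha^2/n)$.

Let $\Psi$ be the homomorphism induced by a linear map of norm $O(1/\alpha)\le1$ that sends $e_a$ to $\xi_a/\alpha$. Then $\|\Psi\Phi(\xi_a)-\xi_a\|=O(1/n)$. On series truncated above level $\ell=O(k)$, this gives
$$\|\Psi\Phi-I\|\le(1+O(1/n))^\ell-1\le\tfrac12.$$
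As $\Psi$ is a contraction, the new words are separated by $\delta/(2\ell)$ at some level at most $\ell$.

Lemma 4 now gives a rate of at least a constant times $1/N$, and hence a constant times $\theta n/k^6$. The number of reads is again (5), so we may choose the code to satisfy (6). For $\theta>k^6/n$, monotonicity gives a constant rate. ∎

## V. Capacity Upper Bounds

We describe a block of input by a *type*, in such a way that $T$ reads can hardly distinguish blocks of the same type. The type records few signature levels on short intervals and more levels on long ones.

Let $\kappa=r$ in general, or $\kappa=\rho$ when $\theta\le e^{-(\ln T)^{2/3}}$. In this section signatures have weight $t=\theta/(1-\theta)$. The parameters are now
$$k_0=\sqrt{\ln T/\ln\kappa},\quad b=\lceil\sqrt{k_0}\rceil,\quad J=\lceil k_0/b\rceil+c_0,\quad k=bJ,\quad m=\kappa^b,$$
$$h=e^{-b},\qquad \tau=T^{-4},\qquad L=\lceil4\ln T/b\rceil=O(bk_0),$$
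where $c_0$ is a large integer constant. If $t>h$, the claimed bound exceeds $\ln|\mathcal X|$. So assume $t\le h$.

For an interval $I$ of a walk, let $\mu_v(I)=t\sum_{i\in I}w_{y_i}(v)$. A letter $v$ is *visible* in $I$ if $\mu_v(I)\ge\tau$. Call $I$ *mixed* if it contains $L$ disjoint subintervals $I'$, possibly empty, each satisfying $\mu_v(I')\ge\mu_v(I)^2$ for all visible $v$. In that case every word $\omega$ of length at most $L$ in visible letters satisfies
$$S(I)(\omega)\ge\prod_i\mu_{\omega_i}(I)^2,\tag{7}$$
by taking its $i$th letter from the $i$th subinterval.

Lemmas 5 and 6 are proved in Appendix B.

**Lemma 5.** *For $j\le k$, the tensors $S_j(I)$ with $t|I|\le1$ can be sorted into $\exp(\kappa^je^{O(g(T))})$ classes of diameter at most $\tau$.*

**Lemma 6.** *Every interval with $t|I|\le h$ splits into $e^{O((\ln\ln T)^2)}$ mixed intervals, possibly empty, separated by single $K$-mers.*

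**Lemma 7.** *The mixed intervals with $t|I|\le h$ can be sorted into $\exp(\kappa^ke^{O(g(T))})$ types such that the read laws $P,P'$ of two intervals of one type satisfy $d(P,P')^2\le1/T$.*

*Proof. The types.* Build a tree of depth $J$ with root $I$. To split a node, mark for each $v$ the positions at which the cumulative mass of $v$ first reaches a positive multiple of $\mu_v(\text{node})/m$. The marked $K$-mers are *separators*, and the intervals between them are the children. After adding empty children and separators, each node has $M=|\mathcal V|m+1$ children. A node at depth $j$ has mass at most $m^{-j}\mu_v(I)$ for every $v$.

The type records:

- the visible letters, and for each a power of two $a_v\in[\mu_v(I),2\mu_v(I))$, with $a_v=\tau$ for the other letters;
- all separators;
- for each node at depth $j$, the classes of Lemma 5 for its levels up to $b(J-j)$.

There are at most $(2|\mathcal V|)^J\kappa^{bj}$ nodes at depth $j$. Each needs $\kappa^{b(J-j)}e^{O(g(T))}$ nats. Since $J=O(g(T))$, the number of types is as claimed.

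*Comparing signatures.* Fix two intervals of one type, and define the submultiplicative norms
$$\|F\|_{(j)}=\sum_\omega|F(\omega)|\prod_i\frac{m^j}{|\mathcal V|a_{\omega_i}} .$$
Any subinterval of a node at depth $j$ has a signature of norm at most $e$, both in $\|\cdot\|_{(j)}$ and in $\|\cdot\|$.

We claim that the signatures of corresponding nodes at depth $j$ differ by $F+F^*$, where $\|F\|_{(j)}\le E_j$ and $\|F^*\|\le E_j^*$. Here $E_J=2e$, $E_J^*=0$, and
$$E_j=e^2M\,m^{-b(J-j-1)}E_{j+1},\qquad E_j^*=e^2M(E^*_{j+1}+k\tau).$$
Indeed, for a pair of children, the levels up to $b(J-j-1)$ differ by at most $k\tau$ in $\|\cdot\|$. Put these levels into the starred term. On the remaining levels, $\|\cdot\|_{(j)}\le m^{-b(J-j-1)}\|\cdot\|_{(j+1)}$. Telescoping over the $M$ children, whose separators agree, proves the claim. At the root,
$$E_0\le\kappa^{-k(k-b)/2}e^{O(k)},\qquad E_0^*\le T^{-3}.$$

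*Comparing laws.* Let $S,S'$ be the two root signatures. Words that are longer than $L$, or contain an invisible letter, have total mass $O(\tau)$ under each. For any other word,
$$(\sqrt{S(\omega)}-\sqrt{S'(\omega)})^2\le\frac{4F(\omega)^2}{S(\omega)}+2|F^*(\omega)|,$$
as one sees by considering which of $|F(\omega)|$ and $|F^*(\omega)|$ is larger. By (7), $S(\omega)\ge\prod_i(a_{\omega_i}/2)^2$. Hence
$$d(S,S')^2\le4E_0^2(2|\mathcal V|)^{2L}+O(T^{-3}).$$
We have $k(k-b)\ge k_0^2+2(c_0-1)bk_0$ and $\kappa^{k_0^2}=T$. So the right side is at most $1/T$ when $c_0$ is large.

Finally, $\sqrt P$ and $\sqrt{P'}$ are the projections of $\sqrt S$ and $\sqrt{S'}$ onto the Euclidean unit ball. Therefore $d(P,P')\le d(S,S')$. ∎

*Proof of the upper bounds in Theorem 1.* Cut the $K$-mer sequence into blocks of length $\lfloor h/t\rfloor\ge h/(4\theta)$, the last possibly shorter. Reveal the block boundaries in all reads. The blocks then pass through independent channels, so it suffices to bound the information in one block.

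Split the block by Lemma 6. Its type is the list of its separators and of the types of its mixed intervals. The logarithm of the number of block types is $\kappa^ke^{O(g(T))}$. Two blocks of one type have read laws with $d^2\le e^{O(g(T))}/T$.

For each type choose one representative law $P'$, and put
$$Q(\omega)=(1-1/T)P'(\omega)+T^{-1}2^{-|\omega|-1}|\mathcal V|^{-|\omega|}.$$
Every law $P$ of that type has $d(P,Q)^2\le e^{O(g(T))}/T$. We use the elementary inequality
$$x\ln x-x+1\le(9+4\ln^+x)(\sqrt x-1)^2,$$
which follows from the bounds $(x-1)^2$ for $x\le4$ and $x\ln x$ for $x\ge4$. It gives
$$D(P\|Q)\le\sum_\omega O(\ln T+|\omega|)\big(\sqrt{P(\omega)}-\sqrt{Q(\omega)}\big)^2 .$$
Under $P$ and $Q$, length $i$ has probability $O(2^{-i})$. So words longer than $4\ln T$ contribute $O(T^{-2})$, and $T\,D(P\|Q)\le e^{O(g(T))}$.

Use the uniform mixture of the laws $Q^{\otimes T}$ over types as a reference output law. The information in one block is then at most
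$$\ln(\#\text{types})+T\max D(P\|Q)\le\kappa^ke^{O(g(T))}=e^{\sqrt{\ln\kappa\,\ln T}+O(g(T))}.$$
Dividing by the block length, which is at least $e^{-O(g(T))}/\theta$, bounds the information rate. Fano's inequality then bounds the capacity. ∎

## VI. Discussion

Reading again is a very costly substitute for slowing the strand. A loss of a factor $\theta$ in registered symbols must be repaid with $\exp((1+o(1))\ln^2(1/\theta)/\ln\rho)$ reads when Corollary 1 applies. In this regime a better pore is one of higher rank, while less noise changes only lower-order terms.

These results are asymptotic in $T$, and the codes come from an existence argument. They give no numerical estimates for a few reads at small deletion probability. Three questions remain:

- What is the exact threshold when $r>\rho$?
- Does uncoded random DNA need a larger constant than coded DNA?
- Can the threshold be reached by explicit codes with efficient decoding?

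## Appendix A. Proofs for Section IV

*Proof of Lemma 1.* Put $N_1=\lfloor n/(\lambda k^2G3^b)\rfloor$, $N_j=3^{j-1}N_1$ and $n_1=\lambda N_b$. With $t=1/n'$ we have $tN_1\ge e^{-O(b)}$.

The pairs of depth one are $(c_a^{N_1},c_{a'}^{N_1})$ with $a\ne a'$. From a pair $(u^+,u^-)$ of depth $j$ and a letter $a$, form the pair
$$\big(u^+c_a^{N_j}u^-,\ u^-c_a^{N_j}u^+\big)$$
of depth $j+1$. If the old signature difference is $D$, the new one is
$$D\big(S(c_a^{N_j}u^-)-1\big)-\big(S(u^-c_a^{N_j})-1\big)D .$$
Its norm is at most $8\lambda tN_j\|D\|$. It vanishes below level $j+1$, and at that level it equals $tN_j[D_j,e_a+\bar e]$. Here $\bar e$ is a convex combination of $e_1,\dots,e_\rho$ determined by $u^-$. Property 1 follows at depth $b$, with $\beta=tN_1\prod_{j<b}tN_j$. The normalized leading terms $\mu$ lie in the space $\mathfrak L_b$ of homogeneous Lie polynomials of degree $b$ in $e_1,\dots,e_\rho$.

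Writing $\bar e=\sum_{a'}\bar e_{a'}e_{a'}$, we have
$$e_a=(e_a+\bar e)-\tfrac12\sum_{a'}\bar e_{a'}(e_{a'}+\bar e),\qquad [e_a,e_{a'}]=[e_a-e_{a'},e_{a'}].$$
By induction, every bracket $[\cdots[e_{a_1},e_{a_2}],\dots,e_{a_b}]$ is a combination of the $\mu$'s with absolute coefficient sum at most $2^b$.

We use two classical facts [14]:

- Replacing every monomial of an element of $\mathfrak L_b$ by its left-normed bracket multiplies the element by $b$ (Dynkin–Specht–Wever).
- By Witt's formula, $\dim\mathfrak L_b\ge\rho^b/(2b)$, which is at least $Gm$.

By the first fact, every $F\in\mathfrak L_b$ is a combination of the $\mu$'s with absolute coefficient sum at most $e^{O(b)}\|F\|$. Among the $\mu$'s choose a basis of $\mathfrak L_b$ with the largest absolute determinant. By Cramer's rule, every $\mu$ has coordinates in $[-1,1]$ in this basis. So the coordinate functionals have norm $e^{O(b)}$. Extend them to all of level $b$ by the Hahn–Banach theorem, and keep $Gm$ of the basis elements. ∎

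*Proof of Lemma 2.* Let $Z$ be uniform on $\mathcal Z$. At each stage, consider the entropy of the functions labeled $s$, conditioned on the earlier stages and on the other functions of that stage. Let $h_s$ be the sum of these entropies over the stages.

Order all functions compatibly with the stages. Then $h_s$ is at most the sum, over functions labeled $s$, of the entropy of each given its predecessors. The chain rule gives $\sum_sh_s\le2\ln|\mathcal Z|$. Choose $s$ with $h_s\le h=2\ln|\mathcal Z|/G$.

At stage $i$, for each value of the conditioning, rank the joint values of the functions labeled $s$ by decreasing conditional probability. Let $\nu_i(z)$ be the rank of the value at $z$. A rank is at most the reciprocal of the probability, so $\mathbb E\sum_i\ln\nu_i\le h$.

By Markov's inequality, at least a quarter of $\mathcal Z$ lies in $\mathcal Z_1$ and has $\prod_i\nu_i\le e^{2h}$. The number of such rank vectors is at most
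$$e^{4h}\Big(\sum_{\nu\ge1}\nu^{-2}\Big)^N\le e^{4h+N}.$$
Let $\mathcal Z'$ consist of those points that share the most frequent one. On $\mathcal Z'$, equal conditioning and equal rank force equal values. ∎

*Proof of Lemma 4. Markers.* Choose $f:\mathcal V\to\mathbb R$ with $\langle f,e_1\rangle=-\lambda$ and $\langle f,e_2\rangle=\lambda$. An $a$-*cell* consists of $\lceil k^5/\theta\rceil$ copies of $c_a$. Its read has mean length $\nu=\Theta(k^5)$. The sum of $f$ over that read has mean $-\nu$ for $a=1$ and $\nu$ for $a=2$.

Fix an integer $B$ that is large in terms of $\max|f|$. The marker $\mathsf M$ is a run of $20B$ one-cells followed by a run of $20B$ two-cells. A *frame* is
$$\mathsf Mx_1\mathsf Mx_2\cdots x_{T^2}\mathsf M,$$
with the $x_i$ independent and uniform on $\mathcal D$. Its length is $(1+o(1))T^2n$.

Call a read *regular* if the output length and $f$-sum of every cell, and the output length of every $x_i$, are within $\nu/100$ of their means. By Bernstein's inequality, all $T$ reads are regular except with probability $O(T^3)e^{-ck^4}=o(1)$, for some $c>0$.

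A *window* is a string of $\lceil B\nu\rceil$ consecutive output symbols. In a regular read, a window inside a run contains at least $B/1.01-2$ whole cells and at most two partial cells. So its $f$-sum is negative in a first run and positive in a second run.

Cut the read of each marker at the end of its first window with positive sum, or at its end if there is none. This cut depends only on the read of that marker. In a regular read it lies in the first window of the second run, and the receiver can locate it. The first cut is found by scanning from the start. From any cut, advancing by $\lfloor\theta n+30B\nu\rfloor$ symbols lands between $9B\nu$ and $12B\nu$ symbols into the next marker. Scanning from there finds the next cut.

*Decoding a piece.* The piece between two cuts consists of a marker suffix, a read of $x_i$, and a marker prefix. These three parts are independent. Hence the expected subsequence counts of the piece form the series
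$$\mathsf L\,S^\theta(x_i)\,\mathsf R,$$
where $\mathsf L$ and $\mathsf R$ do not depend on $x_i$. Both have constant term $1$. Their level-$j$ parts, and those of their inverses, have norm $k^{O(j)}$.

So for any two codewords, some count $\varphi$ of a subsequence of length $O(k)$ has means that differ by at least $\delta e^{-O(k\ln k)}$. The length of a piece is dominated by a binomial variable of mean $O(k^6)$, so $\mathbb E\varphi^2\le e^{O(k\ln k)}$. By the Cauchy–Schwarz inequality,
$$|\mathbb E\varphi-\mathbb E'\varphi|\le d\,\sqrt{2\mathbb E\varphi^2+2\mathbb E'\varphi^2},$$
where $d$ is the distance between the two piece laws. Thus $d\ge\delta e^{-O(k\ln k)}$.

Maximum likelihood decoding from $T$ independent pieces errs with probability at most $|\mathcal D|e^{-Td^2/2}$, by the Bhattacharyya bound. For the stated $T$ this is $o(T^{-2})$. So the whole frame is decoded with probability $1-o(1)$. By Fano's inequality, its reads carry information $I\ge(1-o(1))T^2\ln|\mathcal D|$.

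*Joining frames.* Send $N$ independent frames. Let $Y$ be the resulting reads, and let $\mathsf B$ list the output lengths of all frames in all reads. Revealing $\mathsf B$ increases the information density by at most $-\ln P(\mathsf B|Y)$. For each $\epsilon>0$,
$$\Pr\{P(\mathsf B|Y)<e^{-\epsilon N}P(\mathsf B)\}\le e^{-\epsilon N}.$$
The law of large numbers and Feinstein's lemma [21] therefore achieve $I-H$ nats per frame, where $H$ is the entropy of the $T$ lengths of one frame. Each length has mean $O(T^2k^6)$, so $H=O(T\ln T)=o(T^2)$. ∎

## Appendix B. Proofs for Section V

*Proof of Lemma 5.* For $\kappa=r$, apply the volume bound in dimension $r^j$.

For $\kappa=\rho$, write $w_y=w'_y+w''_y$, with $w'_y\in U$ and $w''_y$ in a fixed complement of $U$. The vectors $w''_y$ sum to zero on every closed walk. Any walk can be closed in $K-1$ further steps. So their sum on any walk has norm at most a constant $c\ge1$, which we take to bound $\|w_y'\|$ as well.

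Expand $S_j(I)$ according to the set $A\subseteq\{1,\dots,j\}$ of factors that use $w''$. Choose $A'\subseteq A$ with no two adjacent elements and $|A'|\ge|A|/2$. Fix the positions of the factors outside $A'$. Each factor in $A'$ is then summed over its own interval, and contributes norm at most $c$. So the term indexed by $A$ has norm at most
$$c^jt^j|I|^{j-|A'|}\le c^jt^{|A|/2}.$$

Let $a=\lceil20(\ln T)^{1/3}\rceil$. Since $t\le2e^{-(\ln T)^{2/3}}$, the terms with $|A|>a$ have total norm at most $(2c)^kt^{a/2}\le\tau/4$. The sum of the other terms has norm at most $2$. It lies in a fixed subspace of dimension at most
$$((j+1)|\mathcal V|)^a\rho^j=\rho^je^{O(g(T))}.$$
Apply the volume bound there, with diameter $\tau/2$. ∎

*Proof of Lemma 6.* Suppose $I$ is not mixed. Repeatedly remove the shortest prefix that has mass at least $\mu_v(I)^2$ for every letter $v$ visible in $I$. This succeeds fewer than $L$ times. Make the last $K$-mer of each such prefix a separator. At most $L$ intervals remain, and each has mass below $\mu_v(I)^2$ for some visible $v$. Recurse on them.

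Masses start at most $1/e$ and never increase along a branch. After $O(\ln\ln T)$ squarings a letter is invisible. An interval with no visible letter is mixed. So the recursion has depth $O(\ln\ln T)$ and produces $L^{O(\ln\ln T)}$ intervals. ∎
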